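\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\psq}{\mathfrak{psq}}
\newcommand{\spe}{{\bf s}\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
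\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Cominuscule parabolics and gradings]{Cominuscule parabolics of simple
Lie superalgebras via gradings of height one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Simple Lie superalgebras, cominuscule parabolic subalgebras,
Levi decompositions, gradings}
\subjclass[2020]{Primary 17B05; Secondary 17B22, 17B70}

\begin{abstract}
We give a short proof of the Grantcharov--Yakimov classification of
parabolic subalgebras with abelian nilradical in simple finite dimensional
complex Lie superalgebras, and we correct the answer for $F(4)$.
\end{abstract}
\maketitle

\section{Introduction}

A parabolic subalgebra of a complex simple Lie algebra is cominuscule when
its nilradical is abelian. These subalgebras are met throughout Lie theory.
They give the irreducible compact Hermitian symmetric spaces \cite{H}, and
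they are the nonnegative parts of the $\Z$-gradings with three terms, see
\cite{RRS}. The second description reduces their classification to a glance
at the highest root.

For Lie superalgebras there are two new difficulties. The set of roots need
not be symmetric, so a parabolic subalgebra can have several Levi
decompositions. Moreover, a parabolic set of roots need not be defined by a
linear functional \cite{DFG}. Grantcharov and Yakimov \cite{GY} classified
the cominuscule parabolics one family at a time, and observed from their
lists that neither phenomenon occurs for them. Here we go in the opposite
direction. We first show that a cominuscule parabolic comes from a grading,
after which each list takes a few lines.

We use the definitions of \cite{GY}. Let
$\fg=\fh\oplus\bigoplus_{\alpha\in\Delta}\fg^\alpha$ be the root
decomposition of a simple finite dimensional complex Lie superalgebra, and
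put $\wt\Delta=\Delta\cup(-\Delta)$. A subset $P\subsetneq\Delta$ is
{\em parabolic} if $P=\wt P\cap\Delta$ for a set $\wt P$ satisfying
\begin{equation}\label{par}
\wt P\cup(-\wt P)=\wt\Delta,\qquad
(\wt P+\wt P)\cap\wt\Delta\subseteq\wt P .
\end{equation}
Every such $\wt P$ gives a {\em Levi decomposition} $P=L\sqcup N^+$, where
$L=P\cap(-\wt P)$. Its {\em Levi subalgebra} and {\em nilradical} are
\[
\fl=\fh\oplus\bigoplus_{\alpha\in L}\fg^\alpha,\qquad
\fn^+=\bigoplus_{\alpha\in N^+}\fg^\alpha .
\]
The set $P$ and the subalgebra $\fl\oplus\fn^+$ are {\em cominuscule} if
$\fn^+$ is abelian for some choice of $\wt P$.

Let $Q$ be the lattice generated by $\Delta$; the conventions are made
precise in \S\ref{conv}. For $\fg\neq S'(n)$, a homomorphism
$\Lambda\colon Q\to\R$ defines a grading $\fg=\bigoplus_t\fg_t$ in which
$\fh$ has degree $0$ and $\fg^\alpha$ has degree $\Lambda(\alpha)$. Sets of
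the form $P(\Lambda)=\{\alpha\in\Delta\mid\Lambda(\alpha)\ge0\}$ are called
{\em principal}. The gradings of height one are given by the set
\[
\cC=\{\Lambda\colon Q\to\Z\mid \max\Lambda(\Delta)=1\}.
\]

\begin{theorem}\label{main}
The superalgebras $S'(n)$ have no cominuscule parabolics. For every other
simple finite dimensional complex Lie superalgebra the following hold.

{\rm (i)} The map $\Lambda\mapsto P(\Lambda)$ is a bijection from $\cC$ to
the set of cominuscule parabolic subsets of $\Delta$. In particular, these
subsets are principal.

{\rm (ii)} For $\Lambda\in\cC$, the set $P(\Lambda)$ has exactly one Levi
decomposition. For it $\fl=\fg_0$ and $\fn^+=\fg_1$, and $\fn^+$ is an
irreducible $\fl$-module.

{\rm (iii)} If $\fg$ is not a Lie algebra, the number of Weyl group orbits
of cominuscule parabolic subsets is as follows.
\[
\begin{array}{l|c}
\fg&\text{orbits}\\ \hline
\fsl(m|n),\ m\ne n;\quad \psl(n|n),\ m=n\ge3&(m+1)(n+1)-2\\
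\osp(1|2n),\ G(3)&0\\
\psl(2|2),\ F(4),\ H(n);\quad \osp(2m+1|2n),\ m\ge1&1\\
D(2,1;\alpha);\quad \osp(2m|2n),\ m\ge2&3\\
\osp(2|2n)&4\\
\psq(n)&n-1\\
\spe(n)&n+2\\
W(n),\ S(n)&n+1
\end{array}
\]
\end{theorem}

Representatives of all orbits, with their Levi subalgebras and nilradicals,
are given in Sections \ref{basic}--\ref{cartan}. The orbits agree with those
of \cite{GY} except for $F(4)$. That paper asserts that $F(4)$ has no
cominuscule parabolics, by an argument which treats $\hf(\ve_1\pm\ve_2)$ as
roots. There is in fact one orbit, and its grading is well known
\cite[Proposition 3.1]{CK2}. Our formulas for $\fl$ and $\fn^+$ are read off
from the gradings, and for a few families they differ from those printed in
\cite{GY}.

The proof has two steps. The first produces a real functional defining the
given Levi decomposition. For all classical $\fg$ at once this follows from
Farkas' lemma, and for $W(n)$, $S(n)$, and $H(n)$ from a few explicit
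brackets. The second step is Lemma \ref{key}: if the positive part of a
grading is abelian, simplicity forces that part to lie in a single degree.
We do not use the classification of cominuscule parabolics of the even part,
the results of \cite{DFG} on Kac--Moody superalgebras, or the nonvanishing of
$[\fg^\alpha,\fg^\beta]$ for all $\alpha+\beta\in\Delta$. All three enter the
proof in \cite{GY}. Beyond textbook facts we need only Kac's list of simple
superalgebras and their standard realizations \cite{K}.

Several ingredients have earlier sources. Gradings of depth one, which are
opposite to ours, were listed by Cantarini and Kac
\cite[Proposition 8.1]{CK1}; see also \cite{K2,AS}. Our computation of $\cC$
in Section \ref{basic} is essentially the one in
\cite[Proposition 3.1]{CK2}. Lemma \ref{sign} repackages the closure
properties in \cite{GY}. The condition in Proposition \ref{obtuse} is an
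axiom of the generalized root systems of Dimitrov and Fioresi \cite{DF2},
who established it for basic superalgebras. Proposition \ref{principal}
adapts a classical argument on root systems \cite[VI.1]{Bo}, and its
conclusion is known \cite{DFG,GY}. The proof of Lemma \ref{key} is of a kind
familiar from the theory of transitive graded Lie algebras. For basic
$\fg\ne\psl(n|n)$ that lemma also follows from the results on Kostant roots
in \cite{DF1}. Our contribution is the direct passage from parabolic sets to
gradings for all simple $\fg$.

Section \ref{general} contains the general arguments. Sections \ref{basic},
\ref{strange}, and \ref{cartan} treat the basic classical, strange, and
Cartan type superalgebras. We write $V^p$ and $V^{p|q}$ for standard
representations, and $S^2$ and $\bigwedge^2$ for super symmetric and exterior
squares. Submodules are $\Z/2\Z$-graded, and nilradicals are described up to
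change of parity. In a vector, $c^a$ stands for $a$ entries equal to $c$.

\section{Parabolic sets of roots and gradings}\label{general}

We fix conventions, encode Levi decompositions by signs, and prove the two
steps of the reduction to gradings.

\subsection{Root lattices.}\label{conv}
By \cite{K}, $\fg$ is either classical or of Cartan type. The classical ones
are the simple Lie algebras, the basic superalgebras of Section \ref{basic},
and $\psq(n)$, $\spe(n)$ with $n\ge3$. The remaining ones are $W(n)$ with
$n\ge3$, $S(n)$ with $n\geq 4$, $S'(n)$ with even $n\ge4$, and $H(n)$ with
$n\ge5$. Smaller members of these four series, when simple, are classical.

We take the standard Cartan subalgebra $\fh$. The Weyl group $\cW$ is that of
$\fg_{\bar0}$ in the classical case. In the Cartan case it is that of the
subalgebra $\fgl(n)$, $\fsl(n)$, or $\fso(n)$ of linear vector fields.

Roots are added in $\fh_{\bar0}^*$, with the same exceptions as in \cite{GY}.
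For $\psl(n|n)$ with $n\ge3$, $\spe(n)$, and $S(n)$, they are regarded as
weights of the diagonal torus of $\fgl(n|n)$, $\fp(n)$, and $W(n)$,
respectively. In all these cases $\fg$ is graded by $Q$, with $\fh$ in degree
zero. The root spaces of $S'(n)$ are labeled by the roots of $S(n)$. This
labeling is not a grading, so for $S'(n)$ it is part of the meaning of a Levi
decomposition that $\fl$ is a subalgebra.

\begin{remark}
One could instead add roots in $\fh_{\bar0}^*$ throughout. A set satisfying
\eqref{par} in that sense pulls back to a set satisfying \eqref{par} in $Q$,
with the same $\fl$ and $\fn^+$. The cominuscule parabolics in that sense are
thus among ours, and their Levi decompositions are again unique.
\end{remark}

\subsection{Levi decompositions and sign functions.}
Given $\wt P$, define $s\colon\wt\Delta\to\{0,\pm1\}$ to be $1$ on
$\wt P\setminus(-\wt P)$, $0$ on $\wt P\cap(-\wt P)$, and $-1$ elsewhere. We
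call $s$ a {\em sign function} of $P=\wt P\cap\Delta$. It satisfies
$s(-\alpha)=-s(\alpha)$, and $L$ and $N^+$ consist of the roots with $s=0$
and $s=1$.

The values of $s$ on $R=\Delta\cap(-\Delta)$ depend only on $P$. In
particular, the Levi decomposition is unique if $\Delta=-\Delta$. The lists
of roots below show that $R$ always spans $Q\otimes\R$.

\begin{lemma}\label{sign}
Suppose that $\beta_1,\dots,\beta_r$ and all partial sums
$\beta_1+\dots+\beta_k$ lie in $\wt\Delta$. If the numbers $s(\beta_i)$ are
all nonnegative or all nonpositive, then
\[
s(\beta_1+\dots+\beta_r)=\sgn\big(s(\beta_1)+\dots+s(\beta_r)\big).
\]
\end{lemma}

\begin{proof}
By induction and symmetry we may take $r=2$ and $\beta_1,\beta_2\in\wt P$.
Then $\gamma=\beta_1+\beta_2\in\wt P$. If $-\beta_1,-\beta_2\in\wt P$, then
$-\gamma\in\wt P$. Conversely, if $-\gamma\in\wt P$, then
$-\beta_1=\beta_2-\gamma$ and $-\beta_2=\beta_1-\gamma$ lie in $\wt P$.
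\end{proof}

\subsection{Principal parabolic sets.}
The following fact is checked in the Appendix.

\begin{proposition}\label{obtuse}
For classical $\fg$ there is a positive definite inner product on
$Q\otimes\R$ such that $\alpha+\beta\in\wt\Delta\cup\{0\}$ whenever
$\alpha,\beta\in\wt\Delta$ and $(\alpha,\beta)<0$.
\end{proposition}

\begin{proposition}\label{principal}
For classical $\fg$, every sign function has the form $s=\sgn\Lambda$ for a
homomorphism $\Lambda\colon Q\to\R$.
\end{proposition}

\begin{proof}
There is no relation $\alpha_1+\dots+\alpha_r=0$ with all $\alpha_i\in\wt P$
and $s(\alpha_1)=1$. Indeed, take a shortest one. Since
$(\alpha_1,\alpha_2+\dots+\alpha_r)<0$, we have $(\alpha_1,\alpha_j)<0$ for
some $j>1$. As $-\alpha_1\notin\wt P$, the sum $\alpha_1+\alpha_j$ is nonzero,
so it lies in $\wt\Delta$. By Lemma \ref{sign} it has sign $1$, and we get a
shorter relation.

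Thus, if $s(\alpha)=1$, then $-\alpha$ is outside the cone in $Q\otimes\Q$
generated by $\wt P$. By Farkas' lemma there is a linear functional which is
nonnegative on $\wt P$ and positive at $\alpha$. Let $\Lambda$ be the sum of
these functionals over all such $\alpha$. It is positive where $s=1$. Being
nonnegative on $\wt P$, it vanishes on $\wt P\cap(-\wt P)$.
\end{proof}

\subsection{Cominuscule parabolic subalgebras.}
In this subsection $\fg\ne S'(n)$. For a nonzero $\Lambda\colon Q\to\R$ put
$\fn^\pm=\bigoplus_{\pm t>0}\fg_t$. Both subalgebras are nonzero, because if
one vanished the other would be a nonzero proper ideal.

\begin{lemma}\label{key}
If $\fn^+$ is abelian, then a positive multiple of $\Lambda$ lies in $\cC$,
and $\fn^+$ is an irreducible $\fg_0$-module.
\end{lemma}

\begin{proof}
Rescale $\Lambda$ so that the least positive degree is $1$. Let $M$ be a
nonzero $\fg_0$-submodule of $\fg_1$. Since $[\fn^+,M]=0$, simplicity and the
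Poincar\'e--Birkhoff--Witt theorem give
\[
\fg=U(\fn^-)\,U(\fg_0)\,U(\fn^+)\,M=U(\fn^-)\,M
\subseteq M\oplus\bigoplus_{t<1}\fg_t .
\]
Hence $\fn^+=\fg_1=M$. If $b$ is the least degree, then in the same way
$\fg=U(\fn^+)\,\fg_b$. So all degrees lie in $b+\Z$. Since $1$ is a degree,
they are integers.
\end{proof}

\begin{corollary}\label{reduction}
Suppose that every sign function with abelian nilradical agrees on $\Delta$
with $\sgn\Lambda$ for some $\Lambda\colon Q\to\R$. Then parts {\rm (i)} and
{\rm (ii)} of Theorem \ref{main} hold for $\fg$, except possibly for the
uniqueness in {\rm (ii)} when $\Delta\neq-\Delta$. The assumption is
satisfied for all classical $\fg$.
\end{corollary}

\begin{proof}
Let $\Lambda\in\cC$. Then $P(\Lambda)\ne\Delta$, and
$\{\alpha\in\wt\Delta\mid\Lambda(\alpha)\ge0\}$ satisfies \eqref{par}. It
gives $\fl=\fg_0$ and $\fn^+=\fg_1$, which is abelian because $\fg_2=0$.
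Irreducibility of $\fn^+$ and surjectivity in (i) follow from Lemma
\ref{key}. On the spanning set $R$ we have $\Lambda=\sgn\Lambda$, so
$P(\Lambda)$ determines $\Lambda$. The last assertion is Proposition
\ref{principal}.
\end{proof}

The bijection in (i) commutes with $\cW$. For a Lie algebra it yields the
familiar answer: the dominant elements of $\cC$ are the fundamental coweights
of those simple roots which have coefficient $1$ in the highest root.

To compute $\cC$ in the other cases we extend $\Lambda$ linearly and write
$x_i=\Lambda(\ve_i)$ and $y_k=\Lambda(\delta_k)$. Elements of $\cC$ take only
the values $0,\pm1$ on $R$, so the next observation will do most of the work.

\begin{lemma}\label{vectors}
Let $0\ne z\in\R^r$ with $r\ge2$. If $z_i\pm z_j\in\{0,\pm1\}$ for all
$i\neq j$, then either $z$ has a single nonzero entry, equal to $\pm1$, or
all its entries are $\pm\hf$.
\end{lemma}

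\begin{proof}
Each pair $(|z_i|,|z_j|)$ is one of $(0,0)$, $(1,0)$, $(0,1)$, $(\hf,\hf)$.
\end{proof}

\section{Cominuscule parabolics of the basic classical superalgebras}
\label{basic}

Here $\Delta=-\Delta$, so Corollary \ref{reduction} proves parts (i) and (ii)
of Theorem \ref{main}. It remains to list the nonzero $\Lambda$ with
$\Lambda(\Delta)\subseteq\{0,\pm1\}$.

\subsection{$\fg=\fsl(m|n)$, $m\ne n$, and $\fg=\psl(n|n)$.}
For $\psl(n|n)$ put $m=n$. The roots are the differences of distinct elements
of $\{\ve_1,\dots,\ve_m,\delta_1,\dots,\delta_n\}$. For $\psl(2|2)$ they
become $\pm2\ve$, $\pm2\delta$, $\pm\ve\pm\delta$, where $2\ve=\ve_1-\ve_2$
and $2\delta=\delta_1-\delta_2$.

\begin{theorem}\label{typeA}
The $\cW$-orbits in $\cC$ are represented by
\[
(x\,|\,y)=(1^a,0^{m-a}\,|\,1^b,0^{n-b}),\qquad (a,b)\ne(0,0),(m,n),
\]
except that for $\psl(2|2)$ only $(a,b)=(1,1)$ occurs. The Levi subalgebra is
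the supertraceless part of $\fgl(a|b)\oplus\fgl(m-a|n-b)$, modulo scalars if
$m=n$, and $\fn^+\cong V^{a|b}\otimes(V^{m-a|n-b})^*$.
\end{theorem}

\begin{proof}
Let $\fg\neq\psl(2|2)$. The entries of $(x|y)$ are defined up to a common
shift, and their differences must be $0$ or $\pm1$. So we may take them to be
$0$ or $1$, not all equal. The group $\cW$ permutes the $x_i$ and the $y_k$
separately. For $\psl(2|2)$, Lemma \ref{vectors} and the roots $2\ve$,
$2\delta$ force $|\Lambda(\ve)|=|\Lambda(\delta)|=\hf$, and $\cW$ changes the
two signs independently. Finally, $\fg_0$ and $\fg_1$ consist of the block
diagonal and the strictly block upper triangular matrices.
\end{proof}

\subsection{$\fg=\osp(M|2n)$.}
Let $M=2m$ or $2m+1$, where $M,n\ge1$. The roots are $\pm\ve_i\pm\ve_j$,
$\pm\delta_k\pm\delta_l$, $\pm2\delta_k$, $\pm\ve_i\pm\delta_k$ with
$i\ne j$ and $k\ne l$, together with $\pm\ve_i$ and $\pm\delta_k$ if $M$ is
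odd.

\begin{theorem}\label{typeosp}
The set $\cC$ is empty for $M=1$. For $M\ge2$ its $\cW$-orbits are
represented by the following vectors $(x|y)$.

{\rm (a)} The vector $(1,0^{m-1}\,|\,0^n)$, and for $M=2$ also its negative.
Here $\fl\cong\osp(M-2|2n)\oplus\C$ and $\fn^+\cong V^{M-2|2n}$.

{\rm (b)} For even $M$, the two vectors
$(\hf,\dots,\hf,\pm\hf\,|\,\hf,\dots,\hf)$. Here $\fl\cong\fgl(m|n)$ and
$\fn^+\cong\bigwedge^2V^{m|n}$.
\end{theorem}

\begin{proof}
For odd $M$ the roots $\delta_k$ and $2\delta_k$ force $y=0$, which settles
$M=1$. For $M\ge2$ apply Lemma \ref{vectors} to $(x|y)$, and note that the
root $2\delta_k$ excludes $y_k=\pm1$. All vectors which remain lie in $\cC$.
The group $\cW$ acts on $x$ and on $y$ by signed permutations, with an even
number of sign changes in $x$ if $M$ is even. This gives the orbits.

Write $\fg\cong\bigwedge^2V$ with $V=V^{M|2n}$. In (a), $\Lambda$ grades $V$
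as $V_1\oplus V_0\oplus V_{-1}$, where $V_{\pm1}$ are even lines. In (b) it
grades $V$ as $V_{1/2}\oplus V_{-1/2}$, a sum of dual isotropic subspaces of
dimension $(m|n)$. This gives $\fg_0$ and $\fg_1$.
\end{proof}

\subsection{$\fg=D(2,1;\alpha)$, $F(4)$, and $G(3)$.}
The even and odd roots are as follows; for $G(3)$ one has
$\ve_1+\ve_2+\ve_3=0$.
\[
\begin{array}{l|l|l}
D(2,1;\alpha)&\pm\gamma_1,\ \pm\gamma_2,\ \pm\gamma_3
 &\hf(\pm\gamma_1\pm\gamma_2\pm\gamma_3)\\[2pt]
F(4)&\pm\ve_i\pm\ve_j,\ \pm\ve_i,\ \pm\gamma
 &\hf(\pm\ve_1\pm\ve_2\pm\ve_3\pm\gamma)\\[2pt]
G(3)&\ve_i-\ve_j,\ \pm\ve_i,\ \pm2\delta&\pm\delta,\ \pm\ve_i\pm\delta
\end{array}
\]

\begin{theorem}
{\rm (a)} For $D(2,1;\alpha)$ there are three orbits, represented by the
permutations of
$(\Lambda(\gamma_1),\Lambda(\gamma_2),\Lambda(\gamma_3))=(1,1,0)$. For this
vector $\fl\cong\fgl(2|1)$, and $\fn^+$ is the irreducible module of
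dimension $(2|2)$ with weights $\gamma_1$, $\gamma_2$,
$\hf(\gamma_1+\gamma_2\pm\gamma_3)$. The other two cases are obtained by
permuting indices.

{\rm (b)} For $F(4)$ there is one orbit, represented by $x=(1,0,0)$,
$\Lambda(\gamma)=1$. Here $\fl\cong\osp(2|4)\oplus\C$, and $\fn^+$ is the
irreducible module of dimension $(6|4)$ with weights $\ve_1$,
$\ve_1\pm\ve_2$, $\ve_1\pm\ve_3$, $\gamma$,
$\hf(\ve_1\pm\ve_2\pm\ve_3+\gamma)$.

{\rm (c)} For $G(3)$ the set $\cC$ is empty.
\end{theorem}

\begin{proof}
(a) Putting $\gamma_{1}=\ve_1+\ve_2$, $\gamma_2=\ve_1-\ve_2$, and
$\gamma_3=2\delta_1$ identifies $\Delta$ and $\cW$ with those of $\osp(4|2)$,
so Theorem \ref{typeosp} gives the orbits. The set $L$ has the base
$\hf(\gamma_1-\gamma_2-\gamma_3)$, $\gamma_3$, of type $\fsl(2|1)$.

(b) The numbers $x_i$ and $\Lambda(\gamma)$ lie in $\{0,\pm1\}$, and at most
one $x_i$ is nonzero. The odd roots show that $x_1+x_2+x_3+\Lambda(\gamma)$
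is even. So exactly one $x_i$ is nonzero, and $\Lambda(\gamma)\ne0$. These
functionals lie in $\cC$ and form one orbit. The set $L$ has the base
$\hf(\ve_1-\ve_2-\ve_3-\gamma)$, $\ve_3$, $\ve_2-\ve_3$, of type $\osp(2|4)$.

In both (a) and (b), $\fl$ is the direct sum of the simple superalgebra
attached to this base and the line spanned by the grading element.

(c) The roots $\delta$ and $2\delta$ force $\Lambda(\delta)=0$. The integers
$x_i$ have sum zero and differ by at most $1$, so they vanish too.
\end{proof}

\section{Cominuscule parabolics of the strange superalgebras}\label{strange}

Corollary \ref{reduction} applies to both series. For $\spe(n)$ we must also
prove that the Levi decomposition is unique. In both cases $\cW=S_n$.

\subsection{$\fg=\psq(n)$.}
This superalgebra consists of the matrices
$\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with
$\operatorname{tr}B=0$, modulo scalars. Its roots are the $\ve_i-\ve_j$ with
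$i\neq j$. The proof of Theorem \ref{typeA} therefore gives the following.

\begin{theorem}
The $\cW$-orbits in $\cC$ are represented by $x=(1^a,0^{n-a})$,
$1\le a\le n-1$. The Levi subalgebra is given by the $A$, $B$ which are block
diagonal with blocks of sizes $a$ and $n-a$. The nilradical is given by the
$A$, $B$ supported in the upper right $a\times(n-a)$ block.
\end{theorem}

\subsection{$\fg=\spe(n)$.}
Let $V=V^{n|n}$ have even weights $\ve_i$ and odd weights $-\ve_i$. The
stabilizer $\fp(n)$ of a nondegenerate odd symmetric form on $V$ is
isomorphic to $S^2V$ up to parity, and $\spe(n)$ consists of its elements
whose upper left block is traceless. The set $R$ consists of the
$\pm\ve_i\pm\ve_j$ with $i\ne j$, and the other roots are the $2\ve_i$.

\begin{theorem}
The $\cW$-orbits in $\cC$ are represented by the following vectors.

{\rm (a)} $x=((\hf)^a,(-\hf)^{n-a})$, $0\le a\le n$. Here
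$\fl\cong\fsl(a|n-a)$ and $\fn^+\cong S^2V^{a|n-a}$.

{\rm (b)} $x=(0^{n-1},-1)$. Here $\fl\cong\fp(n-1)$, and $\fn^+$ is
$V^{n-1|n-1}$ twisted by the character $-\ve_n$.

\noindent
Each $P(\Lambda)$ with $\Lambda\in\cC$ has only one Levi decomposition.
\end{theorem}

\begin{proof}
Lemma \ref{vectors} applies to $x$, and the root $2\ve_i$ excludes $x_i=1$.
The vectors which remain lie in $\cC$. In (a) we have
$V=V_{1/2}\oplus V_{-1/2}$ with $V_{1/2}\cong V^{a|n-a}$, and the trace
condition says that the supertrace on $V_{1/2}$ vanishes. In (b), $V_{\pm1}$
are lines and $V_0\cong V^{n-1|n-1}$, and the trace condition expresses the
action on $V_{\pm1}$ through that on $V_0$. This gives $\fg_0$ and $\fg_1$.

Any sign function $s$ of $P(\Lambda)$ equals $\Lambda$ on $R$. Given $i$,
there is $j\ne i$ with $|x_j|\le|x_i|$, since $n\ge3$. Then
$s(\ve_i+\ve_j)\,s(\ve_i-\ve_j)=x_i^2-x_j^2\ge0$, and Lemma \ref{sign} gives
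$s(2\ve_i)=\sgn x_i$.
\end{proof}

\section{Cominuscule parabolics of the Cartan type superalgebras}
\label{cartan}

Here we verify the assumption of Corollary \ref{reduction} directly, by
setting $\Lambda(\ve_i)=s(\ve_i)$. For $I\subseteq\{1,\dots,n\}$ write
$\ve_I=\sum_{i\in I}\ve_i$.

\subsection{$\fg=W(n)$ and $\fg=S(n)$.}
The superalgebra $W(n)$ consists of the derivations of the Grassmann algebra
$\bigwedge(\xi_1,\dots,\xi_n)$, and $S(n)$ of those with zero divergence. Put
$\partial_i=\partial/\partial\xi_i$ and $E_i=\xi_i\partial_i$. The roots are
the $\ve_I-\ve_j$ with $j\notin I$, and the $\ve_I$ with $1\le|I|\le n-1$ for
$W(n)$ or $1\le|I|\le n-2$ for $S(n)$. The Weyl group is $S_n$.

\begin{proposition}\label{WS}
Let $s$ be a sign function of $P$ with abelian nilradical, and define
$\Lambda$ by $x_i=s(\ve_i)$. Then every sign function of $P$ agrees with
$\sgn\Lambda$ on $\Delta$.
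\end{proposition}

\begin{proof}
For distinct $i,j,k$, the elements $u=\xi_i\partial_j$, $v=\xi_j(E_i-E_k)$,
$w=\partial_i$ of $\fg$ have the roots $\ve_i-\ve_j$, $\ve_j$, $-\ve_i$, whose
sum is zero. Moreover,
\[
[u,v]=\xi_i(E_j-E_k),\qquad [w,u]=\partial_j,\qquad [w,v]=-\xi_j\partial_i .
\]
So $s$ takes the value $1$ at most once on these three roots. Interchanging
$i$ and $j$ shows that it takes the value $-1$ at most once. If it vanishes
on two of them, it vanishes on the third by Lemma \ref{sign}. Hence the three
values add up to zero, that is, $s(\ve_i-\ve_j)=x_i-x_j$. In particular, the
nonzero $x_i$ all have the same sign.

The roots $\pm\ve_i$ and $\ve_i-\ve_j$ lie in $R$, so every sign function of
$P$ equals $\Lambda$ on them. Write $\ve_I$ as $\sum_{i\in I}\ve_i$, and write
$\ve_I-\ve_j$ as
\[
(\ve_i-\ve_j)+\sum_{k\in I\setminus\{i\}}\ve_k
\quad\text{if $x_i=x_j$ for some $i\in I$,}\qquad
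-\ve_j+\sum_{k\in I}\ve_k\quad\text{otherwise.}
\]
In each expression the partial sums are roots, and $\Lambda$ does not take
opposite signs on two summands. Lemma \ref{sign} finishes the proof.
\end{proof}

With Corollary \ref{reduction}, this proves parts (i) and (ii) of Theorem
\ref{main} for $W(n)$ and $S(n)$, including uniqueness.

\begin{theorem}
The $\cW$-orbits in $\cC$ are represented by the following vectors, where
$\fl$ and $\fn^+$ are given for $W(n)$.

{\rm (a)} $x=(0^a,(-1)^{n-a})$, $0\le a\le n-1$. With
$A=\bigwedge(\xi_1,\dots,\xi_a)$,
\[
\fl\cong W(a)\ltimes\big(A\otimes\fgl(n-a)\big),\qquad
\fn^+=\bigoplus_{j>a}A\,\partial_j\cong A\otimes(V^{n-a})^* .
\]

{\rm (b)} $x=(0^{n-1},1)$. Here $\fl$ is as in {\rm (a)} with $a=n-1$, and
$\fn^+=\xi_nW(n-1)$.

\noindent
For $S(n)$, the subalgebras $\fl$ and $\fn^+$ are the intersections of these
with $S(n)$.
\end{theorem}

\begin{proof}
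The roots $\pm\ve_i$ and $\ve_i-\ve_j$ show that $x$ lies in $\{0,-1\}^n$ or
in $\{0,1\}^n$. The roots $\ve_i+\ve_j$ allow at most one entry $1$. The
degree of $\big(\prod_{i\in I}\xi_i\big)\partial_j$ is
$\sum_{i\in I}x_i-x_j$. This shows that the listed vectors lie in $\cC$, and
it gives $\fg_0$ and $\fg_1$.
\end{proof}

\subsection{$\fg=S'(n)$.}
The root spaces are those of $S(n)$, except that $\partial_j$ is replaced by
$D_j=(1-\xi_1\cdots\xi_n)\partial_j$.

\begin{theorem}
No parabolic subalgebra of $S'(n)$ is cominuscule.
\end{theorem}

\begin{proof}
Let $s$ be a sign function with abelian nilradical. The bracket
\[
[D_j,D_j]=\pm2\Big(\prod_{i\ne j}\xi_i\Big)\partial_j
\]
is nonzero, so $-\ve_j\notin N^+$. Thus $s(\ve_j)\ge0$ for all $j$. Since
\[
[\xi_1(E_2-E_3),\,\xi_2(E_3-E_4)]=\xi_1\xi_2(E_3-E_4)\neq0,
\]
we have $s(\ve_j)=0$ for some $j$. Then $D_j\in\fl$, hence $[D_j,D_j]\in\fl$,
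and so $s(-\ve_j+\sum_{i\ne j}\ve_i)=0$. By Lemma \ref{sign}, $s(\ve_i)=0$
for all $i$. By the same lemma $s$ then vanishes on every root, which
contradicts $P\neq\Delta$.
\end{proof}

\subsection{$\fg=H(n)$.}
Let $l=[n/2]$. Take the Grassmann algebra on $\eta_{\pm1},\dots,\eta_{\pm l}$,
with one more generator $\eta_0$ if $n$ is odd, and the Poisson bracket
$\{\eta_i,\eta_j\}=\delta_{i,-j}$. Its quotient by the constants is
$\wt H(n)$, and $H(n)\subset\wt H(n)$ is spanned by the monomials of degree
less than $n$. The weight of $\eta_i$ is $\ve_i$, where $\ve_{-i}=-\ve_i$ and
$\ve_0=0$. The roots are the nonzero sums $\sum_{i=1}^lc_i\ve_i$ with
$c_i\in\{0,\pm1\}$, so $\Delta=-\Delta$.

\begin{theorem}
Parts {\rm (i)} and {\rm (ii)} of Theorem \ref{main} hold for $H(n)$, and
$\cC$ is the $\cW$-orbit of $x=(1,0^{l-1})$. Let $A$ be the Grassmann algebra
on the generators other than $\eta_{\pm1}$, and let $A'$ be the span of its
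monomials of degree less than $n-2$. Then
\[
\fl=\wt H(n-2)\ltimes\eta_1\eta_{-1}A',\qquad \fn^+=\eta_1A .
\]
\end{theorem}

\begin{proof}
Let $s$ be a sign function with abelian nilradical. For nonzero indices
$i\ne\pm j$ we have $\{\eta_i,\eta_{-i}\eta_i\eta_j\}=\eta_i\eta_j\ne0$.
Hence $N^+$ contains at most one of the roots $\pm\ve_1,\dots,\pm\ve_l$.
Define $\Lambda$ by $x_i=s(\ve_i)$. At most one $x_i$ is nonzero, so Lemma
\ref{sign} gives $s=\sgn\Lambda$, and Corollary \ref{reduction} applies.

For any $\Lambda\colon Q\to\Z$ we have $\max\Lambda(\Delta)=\sum_i|x_i|$.
So $\cC$ consists of the vectors with a single nonzero entry, equal to
$\pm1$. They form one orbit because $l\ge2$. Collecting the monomials on
which $\Lambda$ equals $0$ and $1$ gives $\fl$ and $\fn^+$.
\end{proof}

\section*{Appendix}

We prove Proposition \ref{obtuse}, which completes the proof of Theorem
\ref{main}. In an ordinary root system, two roots with negative inner product
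add up to a root or to zero \cite[VI.1.3]{Bo}. This covers the Lie algebras
and all other cases in which $\wt\Delta$ is an ordinary root system: type $A$
for $\fsl(m|n)$, $\psq(n)$, and $\psl(n|n)$ with $n\ge3$, type $C_2$ for
$\psl(2|2)$, and type $C_n$ for $\spe(n)$.

The roots of $D(2,1;\alpha)$ are those of $\osp(4|2)$, so $\osp(M|2n)$,
$F(4)$, and $G(3)$ remain. For the first two, declare the $\ve_i$ and
$\delta_k$, respectively the $\ve_i$ and $\gamma$, to be orthonormal. For
$G(3)$, take the $\ve_i$ to be unit vectors with sum zero, and $\delta$ to be
a unit vector orthogonal to them. These inner products are $\cW$-invariant.
Let $(\alpha,\beta)<0$.

If one of the two roots, say $\alpha$, is even, then $\beta$ is negative on
the coroot of $\alpha$. The representation theory of $\fsl(2)$ gives
$[\fg^\alpha,\fg^\beta]\ne0$, so $\alpha+\beta\in\Delta\cup\{0\}$.

Suppose that both roots are odd. For $\osp(M|2n)$ they lie in a root system
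of type $B_{m+n}$ or $D_{m+n}$ contained in $\Delta$. For $F(4)$ they lie
among the $24$ roots of length $1$, which form a root system of type $D_4$.
For $G(3)$ write $\alpha=\mu\pm\delta$ and $\beta=\nu\pm\delta$ with
$\mu,\nu\in\{0,\pm\ve_1,\pm\ve_2,\pm\ve_3\}$. Since $|(\mu,\nu)|\le1$, the two
signs of $\delta$ are opposite, and $\mu=\nu\ne0$ is excluded. Then
$\alpha+\beta=\mu+\nu$ is zero or a root of $G_2$. \hfill$\square$

\begin{thebibliography}{DFG}

\bibitem[AS]{AS} D. V. Alekseevsky, A. Santi, {\em Homogeneous irreducible
supermanifolds and graded Lie superalgebras}, arXiv:1511.07055.

\bibitem[Bo]{Bo} N. Bourbaki, {\em Groupes et alg\`ebres de Lie, Ch. IV--VI},
Hermann, Paris, 1968.

\bibitem[CK1]{CK1} N. Cantarini, V. G. Kac, {\em Classification of linearly
compact simple rigid superalgebras}, arXiv:0909.3100.

\bibitem[CK2]{CK2} N. Cantarini, V. G. Kac, {\em Classification of linearly
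compact simple $N=6$ $3$-algebras}, arXiv:1010.3599.

\bibitem[DF1]{DF1} I. Dimitrov, R. Fioresi, {\em On Kostant root systems for
Lie superalgebras}, arXiv:1805.07953.

\bibitem[DF2]{DF2} I. Dimitrov, R. Fioresi, {\em Generalized root systems},
arXiv:2308.06852.

\bibitem[DFG]{DFG} I. Dimitrov, V. Futorny, D. Grantcharov, {\em Parabolic
sets of roots}, Contemp. Math. {\bf 499} (2009), 61--73.

\bibitem[GY]{GY} D. Grantcharov, M. Yakimov, {\em Cominuscule parabolics of
simple finite dimensional Lie superalgebras}, arXiv:1201.0199.

\bibitem[H]{H} S. Helgason, {\em Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, New York, 1978.

\bibitem[K]{K} V. G. Kac, {\em Lie superalgebras}, Adv. Math. {\bf 26} (1977),
8--96.

\bibitem[K2]{K2} V. G. Kac, {\em Classification of simple $\Z$-graded Lie
superalgebras and simple Jordan superalgebras}, Comm. Algebra {\bf 5} (1977),
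1375--1400.

\bibitem[RRS]{RRS} R. Richardson, G. R\"ohrle, R. Steinberg, {\em Parabolic
subgroups with abelian unipotent radical}, Invent. Math. {\bf 110} (1992),
649--671.

\end{thebibliography}
\end{document}
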